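\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
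\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large \bf Cyclotomic lattices \\[2mm]
and ordinary Siegel cusp forms of level one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}
\noindent
No elliptic cusp form of level one is ordinary at $2$, $3$, $5$ or $7$. We show that for every prime $p$, these four included, there are $p$-ordinary scalar-valued cusp forms on $\Sp_{2n}(\Z)$ for all degrees $n$ in an arithmetic progression and all weights $k>2n$. In degree $64$ every weight $k \geq 65$ has at least $5280$ linearly independent eigenforms which are ordinary at $2$.

\vspace*{10mm}
\section{Introduction}

A Siegel eigenform is called ordinary at a prime $p$ if its eigenvalue under the Hecke operator $T(p)$ is a $p$-adic unit. Such forms are the starting point of Hida's theory of $p$-adic families \cite{H}. The trace formula counts eigenforms but says little about the $p$-adic size of their eigenvalues, and in level one it is not clear that a given prime admits an ordinary cusp form at all. Here we prove that it always does. For each prime $p$ there is a positive integer $n_p$ such that $\S_k(\Sp_{2n}(\Z))$ contains a $p$-ordinary eigenform whenever $n_p$ divides $n$ and $k>2n$. If $p \not\equiv 3 \bmod 4$, the condition $k>n$ suffices. Along the degrees $n=(p-1)p^{j-1}$ the number of ordinary eigenforms in each of these weights is at least $n^{(1/4+o(1))n}$ (see Theorem \ref{main}). For $p=2,3,5,7$ we obtain examples in the degrees $64$, $54$, $100$, $42$ respectively (see Corollary \ref{table}).

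In degree $1$ the answer is classical. Every prime $p \geq 11$ is ordinary for some cusp form on $\SL_2(\Z)$. For $p \leq 7$ there is no such form in any weight, because $T(p)$ is nilpotent on the cusp forms modulo $p$ \cite{Se}. The same four primes are excluded from Sawin's theorem that $\ov{\mathcal M}_{1,n}$ is not uniruled in characteristic $p$ for $n \geq p \geq 11$ \cite{Sa}. This raises the question whether they remain exceptional in higher degree. Hida theory transports ordinary forms from one weight to another, but it needs a first example. We know of no earlier example, in any degree, of a scalar-valued cusp form of level one which is ordinary at $2$ or $3$, and of no earlier result covering all large weights for $5$ or $7$. Our method does not determine the smallest degree in which ordinary forms occur, and it does not reach all large degrees.

The forms are found among the harmonic theta series of even unimodular lattices with an action of $\Z[\zeta]$, where $\zeta$ is a root of unity of $p$-power order. Following Dittmann, Salvati Manni and Scheithauer \cite{DSS} we group the terms of a Fourier coefficient $a(T)$ into double cosets under symmetries of the lattice and of $T$. We use $p$-groups on both sides, so that modulo $p$ only fixed points contribute. Lattice automorphisms of order $p$ were used by B\"ocherer and Nagaoka \cite{BN} to construct Siegel modular forms congruent to $1$, and Treumann and Venkatesh \cite{TV} developed the passage to fixed points as a general tool for automorphic forms modulo $p$. In our situation the fixed points give the difference of the representation numbers of a hermitian lattice and of a sublattice of index $p$. These differences telescope along chains of Kneser neighbours \cite{K}. The ends of our chains are assembled from ideals of $\Z[\zeta]$ (cf.\ \cite{B} for such lattices), and their representation numbers at all even powers of $p$ detect the ideal classes.

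The plan is the following. Section 2 contains the facts on Hecke operators and theta series that we need. In section 3 we prove the congruence for the Fourier coefficients, and in section 4 we construct the chains of lattices. The last section combines these results with the growth of cyclotomic class numbers.

\section{Siegel modular forms and the operator $T(p)$}

This section fixes the notation and gives a criterion for the existence of ordinary eigenforms. The general references are \cite{A} and \cite{F}.

\medskip
Throughout $p$ is a prime. We fix an isomorphism $\ov{\Q}_p \cong \C$ and regard $\Z_p$ as a subring of $\C$.

Let $\S_k(\Sp_{2n}(\Z))$ be the space of scalar-valued cusp forms of degree $n$ and weight $k$. We write its elements as
\[  f(Z) = \sum_{T} a_f(T) e^{\pi i \tr(TZ)}  \]
where $T$ runs through the positive definite symmetric integral matrices of size $n$ with even diagonal. For all other $T$ we put $a_f(T)=0$. In the usual normalization $T(p)$ acts by
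\[  a_{f|T(p)}(T) = \sum_{i=0}^n \, p^{\,i(k-n)+i(i-1)/2} \sum_{D} a_f(p^{-1} D T D^T) \, . \]
The inner sum extends over the integral matrices $D$ with $\det(D)=p^{n-i}$ and $pD^{-1}$ integral, modulo left multiplication by $\SL_n(\Z)$. Let $S$ be the $\Z_p$-module of cusp forms with all coefficients in $\Z_p$. If $k>n$, then $T(p)$ preserves $S$ and
\begin{equation} \label{up}
a_{f|T(p)}(T) \equiv a_f(pT) \mod p
\end{equation}
for $f \in S$.

The space $\S_k(\Sp_{2n}(\Z))$ has a basis of common eigenforms of all Hecke operators, and the eigenvalues are algebraic. We denote by $o_p(n,k)$ the number of forms in such a basis whose eigenvalue under $T(p)$ is a $p$-adic unit.

\begin{lem} \label{criterion}
Let $k>n$. Suppose there are $f_1,\ldots,f_b \in S$ and matrices $T_1,\ldots,T_b$ such that $(a_{f_i}(p^{2m}T_l))_{i,l}$ is invertible modulo $p$ for all $m \geq 0$. Then $o_p(n,k) \geq b$.
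\end{lem}

\noindent
{\em Proof:}
A cusp form is determined by finitely many coefficients. Hence $S$ is free of finite rank, and a $\Z_p$-basis of $S$ is linearly independent over $\C$. By (\ref{up}) the forms $f_i|T(p)^{2m}$ are linearly independent in $S/pS$. So all powers of $T(p)$ have rank at least $b$ on $S/pS$, and the characteristic polynomial of $T(p)$ on $S$ has at least $b$ roots which are units, counted with multiplicity. It divides the characteristic polynomial on $\S_k(\Sp_{2n}(\Z))$. \eop

\medskip
Let $L$ be a positive definite even unimodular lattice with bilinear form $(\, , \,)$, extended bilinearly to $L \otimes \C$. Let $h=(h_1,\ldots,h_n)$ be a tuple in $L \otimes \C$ with $(h_i,h_l)=0$ for all $i,l$ and let $\nu \geq 1$. Then the harmonic theta series $\theta_{L,h,\nu}$ with Fourier coefficients
\begin{equation} \label{theta}
a(T) = \sum_{\substack{x_1,\ldots,x_n \in L \\ ((x_i,x_l)) = T}} \det\big((x_i,h_l)\big)^{\nu}
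\end{equation}
is a cusp form on $\Sp_{2n}(\Z)$ of weight $\frac{1}{2} \operatorname{rank}(L) + \nu$. We will always choose the $h_i$ in $L \otimes \Z_p$.

\section{A congruence for harmonic theta series}

Here we attach harmonic theta series to lattices over cyclotomic rings and determine some of their coefficients modulo $p$.

\medskip
Let $N>2$ be a power of $p$ and $\zeta$ a primitive $N$-th root of unity. We put
\[  K=\Q(\zeta) \, , \quad F = \Q(\zeta+\zeta^{-1}) \, , \quad \OO = \Z[\zeta] \, , \quad \varpi = 1-\zeta \, , \quad G_N = \Gal(K/\Q) \]
and write $\mu_N$ for the group generated by $\zeta$. The degree $\varphi(N)$ of $K$ is even and divisible by $p-1$. For $\gamma \in G_N$ let $\sgn(\gamma)=\pm 1$ be the determinant of $\gamma$ as a $\Q$-linear endomorphism of $K$. We denote the trace and the norm from $K$ to $\Q$ by $\Tr$ and $\Nm$ and choose a generator $\delta$ of the inverse different of $K$. A hat indicates the tensor product with $\Z_p$. Since $p$ is totally ramified, $\hat{\OO}$ is a discrete valuation ring with prime element $\varpi$ and residue field $\F_p$. If $\lambda \in \hat{\OO}$ is congruent to $c \in \Z$ modulo $\varpi$, then $\Nm(\lambda) \equiv c^{\varphi(N)} \bmod p$. Therefore
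\begin{equation} \label{norm}
\Nm(\lambda) \equiv
\begin{cases} 1 \mod p & \text{if $\lambda$ is a unit,} \\ 0 \mod p & \text{otherwise.} \end{cases}
\end{equation}

By a {\em cyclotomic lattice} of order $N$ we mean a positive definite even unimodular lattice $L$ which is an $\OO$-module such that $\zeta$ acts as an isometry. On $L \otimes \Q$ there is a unique hermitian form $\langle \, , \, \rangle$, linear over $K$ in the first variable, with $(x,y)=\Tr \langle x,y \rangle$. Unimodularity means that $L$ consists exactly of the vectors $x$ with $\langle L,x \rangle \subset \delta \OO$.

A {\em marking} of $L$ is a vector $e \in \hat{L}$ with $\langle e,e \rangle = 0$ and $e \notin \varpi \hat{L}$. Then $\langle \hat{L},e \rangle = \delta \hat{\OO}$, so that
\[  L_e = \{ v \in L \, | \, \langle v,e \rangle \in \varpi \delta \hat{\OO} \}  \]
is an $\OO$-submodule of index $p$. The bilinear form vanishes on the span of the tuple
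\[  h(e) = (e, \zeta e, \ldots, \zeta^{\varphi(N)-1} e) \, . \]

Let $\II_N$ be the group of fractional ideals $\fa$ of $K$ with $\fa \ov{\fa} = \OO$. These ideals have norm $1$ and satisfy $\hat{\fa}=\hat{\OO}$. For a $\Z$-basis $(a_i)$ of $\fa$ the matrix $(\Tr(\delta a_i \zeta^{-l}))$, $0 \leq l < \varphi(N)$, therefore has determinant $\pm 1$. We fix a basis for which the determinant is $1$ and define
\[  T_{\fa} = \big( \Tr(a_i \ov{a}_l) \big) \, . \]
This matrix is positive definite and integral with even diagonal. For an $\OO$-lattice $M \subset L \otimes \Q$ and a positive integer $t$ we put
\[  r_M(\fa,t) = \frac{1}{N} \, \big| \{ v \in \fa^{-1} M \, | \, \langle v,v \rangle = t \} \big| \, . \]
This is an integer because $\mu_N$ acts freely on the non-zero vectors. Finally let
\[  \rho_{L,e} = r_L - r_{L_e} \, . \]

We state the congruence for an orthogonal sum of cyclotomic lattices. The case of a single summand is enough for Theorem \ref{orbits} and Corollary \ref{table}.

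\begin{prp} \label{congruence}
For $1 \leq i \leq s$ let $L_i$ be a cyclotomic lattice of order $N_i$ with marking $e_i$ and let $\fa_i \in \II_{N_i}$. Put $L = L_1 \perp \ldots \perp L_s$, $h=(h(e_1),\ldots,h(e_s))$ and $T = T_{\fa_1} \oplus \ldots \oplus T_{\fa_s}$. Then for $\nu \geq 1$ the cusp form
\[  f = \frac{1}{N_1 \cdots N_s} \, \theta_{L,h,\nu}  \]
has coefficients in $\Z_p$, and for all positive integers $t$
\[  a_f(tT) \equiv \sum_{\omega} \, \prod_{i=1}^s \, \sum_{\gamma \in G_{N_i}} \sgn(\gamma)^{\nu} \, \rho_{L_{\omega(i)},e_{\omega(i)}}(\gamma \fa_i,t) \mod p  \]
where $\omega$ runs through the permutations of $\{1,\ldots,s\}$ with $N_{\omega(i)}=N_i$ for all $i$.
\end{prp}

\noindent
{\em Proof:}
For a tuple $x$ as in (\ref{theta}) let $w(x) \in \Z_p$ be the determinant of the inner products with $h$. The $p$-group $P = \mu_{N_1} \times \ldots \times \mu_{N_s}$ acts on $L$. It preserves the span of $h$ and acts on it with determinant $1$, since the roots of unity have norm $1$. Hence $w$ is invariant under $P$. If $w(x) \neq 0$, then $x$ has a non-zero projection to each $L_i$, so its stabilizer in $P$ is trivial. This shows that $f$ has coefficients in $\Z_p$.

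Equip $E = \fa_1 \perp \ldots \perp \fa_s$ with the form $t \Tr(a \ov{b})$ on each summand. The tuples with Gram matrix $tT$ correspond to the isometric embeddings $\phi : E \to L$. Let $X$ be the set of those with $w(\phi) \neq 0$. Then
\[  a_f(tT) = \sum_{\phi \in P \backslash X} w(\phi)^{\nu} \, . \]
The group $P$ also acts on $E$ by isometries of determinant $1$. This gives a right action on $P \backslash X$ which preserves $w$. Modulo $p$ we can restrict the sum to the fixed points of this action.

Suppose that the class of $\phi$ is fixed. Then there is a homomorphism $\chi=(\chi_1,\ldots,\chi_s) : P \to P$ with $\phi \circ g = \chi(g) \circ \phi$. Let $\phi_{li} : \fa_i \to L_l$ be the components of $\phi$ and assume $\phi_{li} \neq 0$. The factors of $P$ other than the $i$-th act trivially on $\fa_i$, so $\chi_l$ is trivial on them. On the $i$-th factor $\chi_l$ is injective, because $(\xi-1)\fa_i$ has finite index in $\fa_i$ for $1 \neq \xi \in \mu_{N_i}$. Thus for each $l$ there is at most one $i$ with $\phi_{li} \neq 0$, and in that case $N_i$ divides $N_l$. For each $i$ there is at least one such $l$ since $\phi$ is injective. It follows that the non-zero components are the $\phi_{\omega(i),i}$ for a permutation $\omega$ with $N_{\omega(i)}=N_i$. Moreover $\chi_{\omega(i)}$ restricts to an automorphism of $\mu_{N_i}$, so $\phi_{\omega(i),i}$ is semilinear with respect to a unique $\gamma_i \in G_{N_i}$. Conversely every $\phi \in X$ of this shape has a fixed class. The matrix defining $w(\phi)$ is then a permuted block diagonal matrix with blocks of even size, and $w(\phi)$ is the product of the determinants of the blocks.

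It remains to evaluate one block, for which we drop the indices. A $\gamma$-semilinear map $\fa \to L$ has the form $a \mapsto \gamma(a) v$ with $v \in (\gamma \fa)^{-1} L$. It is isometric if and only if $\langle v,v \rangle = t$. With $\lambda = \langle v,e \rangle / \delta \in \hat{\OO}$ the entries of the block are
\[  (\gamma(a_i) v, \zeta^l e) = \Tr(\delta \, \lambda \gamma(a_i) \, \zeta^{-l}) \, . \]
By the choice of the basis its determinant is that of the $\Q_p$-linear endomorphism $a \mapsto \lambda \gamma(a)$ of $\hat{K}$, namely $\sgn(\gamma) \Nm(\lambda)$. By (\ref{norm}) this is congruent to $0$ if $v \in (\gamma \fa)^{-1} L_e$ and to $\sgn(\gamma)$ otherwise. Summing the $\nu$-th powers over $v$ modulo $\mu_N$ we get $\sgn(\gamma)^{\nu} \rho_{L,e}(\gamma \fa,t)$. \eop

\medskip
The right hand side of the congruence depends only on the parity of $\nu$. This is why the construction will work in all weights at once.

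\section{Chains of cyclotomic lattices}

The aim of this section is a linear combination of the functions $\rho_{L,e}$ whose values at $t=p^{2m}$ are, modulo $p$, independent of $m$ and not all zero.

\medskip
If $p=2$, we assume from now on that $N \geq 8$. Define
\[  d = \begin{cases} 4 & \text{if } p \equiv 3 \bmod 4 \, , \\ 2 & \text{otherwise} \end{cases} \]
and let $V=K^d$ with the hermitian form $\langle x,y \rangle = \sum x_i \ov{y}_i$. All lattices in this section span $V$ and carry the bilinear form $\Tr \langle x,y \rangle$. The group $\mu_N^d$ acts on $V$ by diagonal matrices.

\begin{lem} \label{base}
The hermitian space $\hat{V}$ is isotropic. There is a cyclotomic lattice $\Lambda \subset V$ which contains $\OO^d$ with index a power of $p$ and is invariant under $\mu_p^d$.
\end{lem}

\noindent
{\em Proof:}
Let $N=p^j$ and suppose first that $p$ is odd. By the choice of $d$ the quadratic form $x_1^2+\ldots+x_d^2$ is split over $\F_p$ and over $\Q_p$. In particular $\hat{V}$ is isotropic. The different of $K$ is generated by the power of $\varpi$ with exponent $p^{j-1}(pj-j-1)$ (see \cite{W}, Proposition 2.1). This is an odd number $2c+1$. So $M=\varpi^{-c}\OO$ is integral for the form $\Tr(x\ov{y})$, with dual lattice $M'=\varpi^{-1}M$ and $M'/M \cong \F_p$. Let $\Lambda$ be the inverse image of a totally isotropic subspace of dimension $d/2$ in $(M'/M)^d$. Then $\Lambda$ is unimodular. It is even because $(x,x) = 2 \Tr_{F/\Q} \langle x,x \rangle$ lies in $\Z \cap 2\Z[1/p]$. The group $\mu_N^d$ acts trivially on $(M'/M)^d$ and therefore preserves $\Lambda$.

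Now let $p=2$. The field $\hat{F}$ contains $\Q_2(\sqrt{2})$, and every quadratic extension of $\Q_2$ splits the Hamilton quaternions. Hence $-1$ is a norm from $\hat{K}=\hat{F}(\sqrt{-1})$ and $\hat{V}$ is isotropic. Put $\beta=(1+\sqrt{-1})^{j-1}$, so that $\beta \ov{\beta} = N/2$. The elements $\zeta^l/\beta$, $0 \leq l < N/2$, form an orthonormal basis of $K$ for $\Tr(x \ov{y})$. We use it to identify $V$ with $\Q^N$ and take the even unimodular lattice
\[  \Lambda = D_N^+ = \big\{ x \in \Z^N \cup (\Z+\tfrac{1}{2})^N \, \big| \, \textstyle\sum x_i \in 2\Z \big\} \, . \]
It is invariant under all signed permutations with an even number of sign changes. Multiplication by $\zeta$ is a signed permutation with two sign changes, and $\diag(-1,1)$ and $\diag(1,-1)$ have $N/2$ sign changes. Since $2$ divides $\beta$, we have $\OO^2 \subset 2\Z^N \subset \Lambda$. \eop

\medskip
Let $\RR_N$ be the $\Z$-span of the functions $\rho_{L,e}$ where $L$ runs through the cyclotomic lattices in $V$ and $e$ through their markings. The next lemma is an equivariant version of Kneser's neighbour method.

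\begin{lem} \label{neighbour}
Let $L,M \subset V$ be cyclotomic lattices with $L[1/p]=M[1/p]$. Then $r_L-r_M \in \RR_N$.
\end{lem}

\noindent
{\em Proof:}
We begin with a local observation. For $v \in \hat{L}$ and $i \geq 0$ we have
\[  \Tr_{F/\Q} \big( (\varpi \ov{\varpi})^i \langle v,v \rangle \big) = \tfrac{1}{2} (\varpi^i v,\varpi^i v) \in \Z_p \, . \]
The powers of $\varpi \ov{\varpi} = 2-\zeta-\zeta^{-1}$ span the ring of integers of $F$. So $\langle v,v \rangle$ lies in the inverse different of $\hat{F}$, which equals $\Tr_{K/F}(\delta \hat{\OO})$. Let $e$ be a marking of $L$ and suppose $v \notin \hat{L}_e$. Then $\langle v,e \rangle$ generates $\delta \hat{\OO}$, and there is a $\lambda \in \hat{\OO}$ with
\begin{equation} \label{isotropic}
\langle v+\lambda e,v+\lambda e \rangle = \langle v,v \rangle + \Tr_{K/F}(\ov{\lambda} \langle v,e \rangle) = 0 \, .
\end{equation}
Markings exist because $\hat{V}$ is isotropic, and the vectors outside $\hat{L}_e$ generate $\hat{L}$. Thus $\hat{L}$ is generated by isotropic vectors. The same holds for $\hat{M}$.

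We now use induction on $[M:L \cap M]$. If $L \neq M$, then $\hat{M} \not\subset \hat{L}$ since both lattices are unimodular. Choose an isotropic vector $y \in \hat{M}$ outside $\hat{L}$, and let $c \geq 1$ be minimal such that $e=\varpi^c y \in \hat{L}$. Then $e$ is a marking of $L$. By (\ref{isotropic}) there is an isotropic $e' \in \hat{L}$ such that $\langle e',e \rangle$ generates $\delta \hat{\OO}$. The $\hat{\OO}$-span of $e$ and $e'$ is unimodular, so that
\[  \hat{L} = (\hat{\OO} e \oplus \hat{\OO} e') \perp W  \]
for some $W$. Define $L'$ by $L'[1/p]=L[1/p]$ and
\[  \hat{L}' = (\hat{\OO} \varpi^{-1} e \oplus \hat{\OO} \ov{\varpi} e') \perp W \, . \]
As $\hat{L}'$ is isometric to $\hat{L}$, the lattice $L'$ is cyclotomic. It has the marking $e''=\ov{\varpi} e'$. Both $L_e$ and $L'_{e''}$ have the completion $(\hat{\OO} e \oplus \hat{\OO} e'') \perp W$. Hence they are equal and
\[  r_L - r_{L'} = \rho_{L,e} - \rho_{L',e''} \in \RR_N \, . \]
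The vector $\varpi^{-1}e$ lies in $\hat{M}$. This implies $L \cap M \subset L_e \subset L'$. It also lies in $\hat{L}'$ but not in $\hat{L}$. So $L' \cap M$ is strictly larger than $L \cap M$, and $r_{L'}-r_M \in \RR_N$ by induction. \eop

\medskip
Next we construct the ends of the chains. An ideal $\fb \in \II_N$ involves only primes which split in $K/F$, so it can be written as $\fc/\ov{\fc}$. It is therefore generated by a finite idele $u$ of $K$ with $u\ov{u}=1$ and component $1$ at $p$. For $\fb_1,\fb_2 \in \II_N$ put $\fb_i=\OO$ if $2<i \leq d$, and let $\Lambda(\fb_1,\fb_2)$ be the lattice which agrees with $\Lambda$ at $p$ and with $\fb_1 \oplus \ldots \oplus \fb_d$ at all other primes. It is everywhere locally isometric to $\Lambda$ and hence cyclotomic.

For $\fa,\fb \in \II_N$ we write $\fa \sim \fb$ if $\fb=u\fa$ for some $u \in K$ with $u\ov{u}=1$. The symbol $[\fa \sim \fb]$ is $1$ in this case and $0$ otherwise. The number of roots of unity in $K$ is $\epsilon N$ with $\epsilon=2$ for odd $p$ and $\epsilon=1$ for $p=2$.

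\begin{lem} \label{count}
For $\fa,\fb_1,\fb_2 \in \II_N$ and $m \geq 0$ we have
\[  r_{\Lambda(\fb_1,\fb_2)}(\fa,p^{2m}) \equiv \epsilon \sum_{i=1}^d \, [\fa \sim \fb_i] \mod p \, . \]
\end{lem}

\noindent
{\em Proof:}
The left hand side counts the $\mu_N$-orbits of vectors $v \in \fa^{-1}\Lambda(\fb_1,\fb_2)$ with $\langle v,v \rangle = p^{2m}$. The $p$-group $\mu_p^d$ permutes these orbits. It fixes the orbit of $v$ if and only if $v$ has just one non-zero coordinate. Suppose this is the $i$-th and write it as $p^m u$. Then $u\ov{u}=1$, so $u$ is a unit in $\hat{\OO}$. Since $\OO^d \subset \Lambda$, there is no further condition at $p$, and $v$ belongs to $\fa^{-1}\Lambda(\fb_1,\fb_2)$ if and only if the ideal $u \fa \fb_i^{-1}$ is integral. This ideal has norm $1$, so the condition says $\fb_i=u\fa$. By Kronecker's theorem the units with $u\ov{u}=1$ are the roots of unity. Hence there are $\epsilon N [\fa \sim \fb_i]$ possibilities for $u$. \eop

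\begin{prp} \label{chain}
Let $\fb \in \II_N$ have finite order prime to $p$ in $\II_N/\!\sim$. Then there is a function $\rho_{\fb} \in \RR_N$ with
\[  \rho_{\fb}(\fa,p^{2m}) \equiv [\fa \sim \fb] - [\fa \sim \OO] \mod p  \]
for all $\fa \in \II_N$ and all $m \geq 0$.
\end{prp}

\noindent
{\em Proof:}
The algebraic group $\SU(V)$ over $F$ is simply connected and absolutely almost simple. By Lemma \ref{base} it is non-compact at the prime above $p$. By the strong approximation theorem (\cite{PR}, Theorem 7.12) its $F$-points are dense in its points over the finite adeles away from $p$.

Let $\fc \in \II_N$ be generated by the idele $u$ with $u\ov{u}=1$. Away from $p$ the adelic element $\diag(u,u^{-1},1,\ldots,1)$ of $\SU(V)$ maps $\Lambda(\fb,\fc)$ to $\Lambda(\fb\fc,\OO)$. The stabilizer of a lattice is open, so some $F$-point of $\SU(V)$ does the same. The function $r_M$ depends only on the hermitian isometry class of $M$. Lemma \ref{neighbour} therefore gives
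\[  r_{\Lambda(\fb,\fc)} - r_{\Lambda(\fb\fc,\OO)} \in \RR_N \, . \]
By Lemma \ref{count} the value of this function at $(\fa,p^{2m})$ is congruent to
\[  \epsilon \big( [\fa \sim \fb] + [\fa \sim \fc] - [\fa \sim \fb\fc] - [\fa \sim \OO] \big) \, . \]
Let $\ell$ be the order of $\fb$. If we sum over $\fc = \fb^i$, $0 \leq i < \ell$, the two middle terms cancel. We obtain $\rho_{\fb}$ by multiplying the sum with an inverse of $\epsilon \ell$ modulo $p$. \eop

\section{A lower bound for the number of ordinary cusp forms}

We now bound $o_p(n,k)$ from below in terms of the class group of $K$ and deduce the main result.

\medskip
The natural map from $\II_N/\!\sim$ to the ideal class group is equivariant under $G_N$. Its kernel is annihilated by $2$, because $\fa=(x)$ implies $\fa^2 = \fa/\ov{\fa} = (x/\ov{x})$. The image consists of classes which are inverted by complex conjugation. It contains all such classes of odd order, since it contains the class of $\fc/\ov{\fc}$ for every $\fc$. Let $A_N$ be the group of elements of order prime to $2p$ in $\II_N/\!\sim$. Then $A_N$ is isomorphic to the part prime to $2p$ of the minus class group, and $|A_N|$ is the part prime to $2p$ of the relative class number $h_N^-$.

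We call an element of $A_N$ {\em generic} if its stabilizer in $G_N$ has order prime to $2p$. The trivial element is not generic.

\begin{thm} \label{orbits}
Let $n=\varphi(N)$ and $k>dn/2$. Then $o_p(n,k)$ is at least the number of $G_N$-orbits of generic elements in $A_N$.
\end{thm}

\noindent
{\em Proof:}
Let $\fb_1,\ldots,\fb_b$ represent these orbits and put $\nu=k-dn/2$. Write $\rho_{\fb_i}$ as an integral linear combination of functions $\rho_{L,e}$, and let $f_i$ be the same linear combination of the forms $\theta_{L,h(e),\nu}/N$. The lattices have rank $dn$, so $f_i$ is a cusp form of degree $n$ and weight $k$. By Propositions \ref{congruence} and \ref{chain} it has coefficients in $\Z_p$ and
\[  a_{f_i}(p^{2m} T_{\fb_l}) \equiv \sum_{\gamma \in G_N} \sgn(\gamma)^{\nu} \, [\gamma \fb_l \sim \fb_i] \mod p \, . \]
For $i \neq l$ the sum is zero. For $i=l$ it is the order of the stabilizer of $\fb_i$, because $\sgn$ is trivial on a group of odd order. This order is prime to $p$, and we can apply Lemma \ref{criterion}. \eop

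\begin{lem} \label{generic}
Let $N=p^j$ with $j \geq 2$, and $j \geq 3$ if $p=2$. Put $a=|A_N|$ and $a'=|A_{N/p}|$. The number of generic elements in $A_N$ is $a-a'$ for odd $p$ and $(a'-1)(a/a'-1)$ for $p=2$.
\end{lem}

\noindent
{\em Proof:}
Let $\iota$ be complex conjugation, which acts on $A_N$ by inversion, and let $\tau$ generate the group $\Gal(K/\Q(\zeta^p))$ of order $p$. Since $a$ is prime to $p$, we have $A_N = A' \times B$ where $A'$ is the subgroup fixed by $\tau$ and $B$ is the image of $\tau-1$. Extension and norm of ideals show that $A' \cong A_{N/p}$.

For odd $p$ the group $G_N$ is cyclic, so an element is generic if and only if it is fixed neither by $\iota$ nor by $\tau$. These are the elements outside $A'$. For $p=2$ the involutions in $G_N$ are $\iota$, $\tau$ and $\iota\tau$, with fixed groups $1$, $A'$ and $B$. The generic elements are those outside $A' \cup B$. \eop

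\medskip
The tables in \cite{W} give $h_7^-=h_{25}^-=h_{27}^-=1$ and
\[  h_{49}^- = 43 \, , \quad h_{64}^- = 17 \, , \quad h_{81}^- = 2593 \, , \quad h_{125}^- = 2801 \cdot 20602801 \, , \quad h_{128}^- = 17 \cdot 21121 \, . \]
An orbit of $G_N$ has at most $\varphi(N)$ elements. Taking $N=128,81,125,49$ we find

\begin{cor} \label{table}
In the following cases $\S_k(\Sp_{2n}(\Z))$ contains at least $b$ linearly independent eigenforms which are ordinary at $p$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r|l|r}
 p & n & \text{weights} & b \\ \hline
 2 & 64 & k \geq 65 & 5280 \\
 3 & 54 & k \geq 109 & 48 \\
 5 & 100 & k \geq 101 & 577084456 \\
 7 & 42 & k \geq 85 & 1
\end{array}
\]
\end{cor}

For the general statement we need three results on $h_N^-$ as $N=p^j$ tends to infinity with $p$ fixed. First $\log h_N^- \sim \frac{1}{4} \varphi(N) \log N$ (\cite{W}, Theorem 4.20). Secondly the exponent of $p$ in $h_N^-$ is $O(N)$ by Iwasawa's theorem (\cite{W}, Theorem 13.13). Thirdly the exponent of any fixed prime different from $p$ is bounded by Washington's theorem (\cite{W}, Theorem 16.12). Together they imply
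\begin{equation} \label{growth}
\log |A_N| \sim \tfrac{1}{4} \, \varphi(N) \log \varphi(N) \, .
\end{equation}

\begin{thm} \label{main}
Let $p$ be a prime. Suppose $k>2n$ if $p \equiv 3 \bmod 4$ and $k>n$ otherwise.
\begin{enumerate}
\item There is a positive integer $n_p$, depending only on $p$, such that $\S_k(\Sp_{2n}(\Z))$ contains a $p$-ordinary eigenform whenever $n$ is a positive multiple of $n_p$.
\item For $n=(p-1)p^{j-1}$ and $j \to \infty$ we have $o_p(n,k) \geq n^{(1/4+o(1))n}$ uniformly in $k$.
\end{enumerate}
\end{thm}

\noindent
{\em Proof:}
By (\ref{growth}) both $|A_{N/p}|$ and $|A_N|/|A_{N/p}|$ tend to infinity. Lemma \ref{generic} shows that the proportion of generic elements in $A_N$ tends to $1$. The second assertion now follows from Theorem \ref{orbits} and (\ref{growth}).

For the first assertion take $j_0 \geq 3$ such that for every $N=p^j$ with $j \geq j_0$ there is a generic element in $A_N$. Choose one, represented by an ideal $\fb(N)$, and let $H_N$ be its stabilizer. Put $n_p=\varphi(p^{j_0})$. Expanding $n/n_p$ in base $p$ we can write
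\[  n = \varphi(N_1) + \ldots + \varphi(N_s)  \]
where the $N_i$ are powers of $p$, at least $p^{j_0}$, and each value $N$ occurs $s_N \leq p-1$ times.

Let $\nu=k-dn/2$. For each $i$ write $\rho_{\fb(N_i)} = \sum_{\alpha} c_{i\alpha} \, \rho_{L_{i\alpha},e_{i\alpha}}$ with integers $c_{i\alpha}$. Let $f_{\alpha_1,\ldots,\alpha_s}$ be the form which Proposition \ref{congruence} attaches to the marked lattices $(L_{i\alpha_i},e_{i\alpha_i})$. It has degree $n$ and weight $k$. We put
\[  f = \sum_{\alpha_1,\ldots,\alpha_s} c_{1\alpha_1} \cdots c_{s\alpha_s} \, f_{\alpha_1,\ldots,\alpha_s} \, , \qquad
    T = T_{\fb(N_1)} \oplus \ldots \oplus T_{\fb(N_s)} \, . \]
The right hand side of the congruence in Proposition \ref{congruence} is linear in each of the functions $\rho_{L_i,e_i}$. Using $N_{\omega(i)}=N_i$ and Proposition \ref{chain} we get
\[  a_f(p^{2m}T) \equiv \sum_{\omega} \prod_{i=1}^s \sum_{\gamma \in G_{N_i}} \sgn(\gamma)^{\nu} \, [\gamma \fb(N_i) \sim \fb(N_i)]
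    = \prod_N s_N! \, |H_N|^{s_N} \mod p  \]
for all $m \geq 0$. The last product is prime to $p$, so $o_p(n,k) \geq 1$ by Lemma \ref{criterion}. \eop

\end{document}
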